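\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CT}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Pol}{\mathcal P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[$T$-invariant algebras and polynomial modules]{$T$-invariant algebras and uniform approximation by polynomial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Yang proved that if $K\subset\C$ is compact and $U\subset K$ is open, then the algebra of continuous functions on $K$ analytic in $U$ is the closure of $\{p+q\phi: p,q \text{ polynomials}\}$, where $\phi$ is the Cauchy transform of a positive measure. We prove this for every closed subspace of $C(K)$ that contains $R(K)$ and is invariant under Vitushkin's localization operators. We classify these subspaces, and we show that they are exactly the ones in which a generic element can serve as $\phi$. We also characterize the individual functions $\phi$ that generate them modulo $R(K)$.
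\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Throughout, $K\subset\C$ is a nonempty compact set and $\Pol$ is the ring of polynomials in $z$. We write $P(K)$ and $R(K)$ for the closures in $C(K)$ of $\Pol$ and of the rational functions without poles on $K$. Given $\phi\in C(K)$, the closures of $\Pol+\Pol\phi$ and $R(K)+\Pol\phi$ are denoted by $P(\phi,K)$ and $PR(\phi,K)$. For an \emph{arbitrary} subset $U\subset K$, let $A(K,U)$ be the closure in $C(K)$ of the functions that are continuous on $\C$ and analytic in some neighborhood of $U$. If $U$ is open, this is the algebra of all $f\in C(K)$ analytic in $U$. At the other extreme, $A(K,K)=R(K)$.

Let $C_0$ be the space of continuous functions on $\C$ vanishing at infinity, with the supremum norm $\|\cdot\|$. Put $\sing f=\spt\dbar f$, and write $c_1(f)=\lim_{z\to\infty}zf(z)$ when $f\in C_0$ and $\sing f$ is compact. The continuous analytic capacity of $E\subset\C$ is
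\[
\alpha(E)=\sup\{|c_1(f)|: f\in C_0,\ \|f\|\le1,\ \sing f \text{ is a compact subset of }E\}.
\]
Analytic capacity is denoted by $\gamma$; on noncompact sets it is the supremum over compact subsets. We have $\alpha\le\gamma$, and both capacities of a disc equal its radius. See \cite{G69, To14} for background.

The Cauchy transform $\CT\nu(z)=\int(w-z)^{-1}d\nu(w)$ of a finite measure $\nu$ converges absolutely almost everywhere for the area measure $\mathcal L^2$, and $\dbar\CT\nu=-\pi\nu$. Let $M_c^+$ be the set of compactly supported positive measures $\eta$ whose Cauchy transform agrees almost everywhere with a continuous function. For $\eta\in M_c^+$, the symbol $\CT\eta$ means that function.

For $\varphi\in C_c^\infty(\C)$, Vitushkin's localization operator is
\[
T_\varphi f(\lambda)=\frac1\pi\int\frac{f(z)-f(\lambda)}{z-\lambda}\,\dbar\varphi(z)\,d\mathcal L^2(z).
\]
A closed subspace of $C_0$ is \emph{$T$-invariant} if every $T_\varphi$ maps it into itself. A closed subspace $\M\subset C(K)$ is \emph{$T$-invariant} if it contains $R(K)$ and $\widetilde\M=\{f\in C_0:f|_K\in\M\}$ is $T$-invariant. We do not require $\M$ to be an algebra.

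Answering a question from \cite{Y19a}, Yang \cite[Theorems 1.2 and 1.3]{Y19b} showed that for open $U$ there is $\eta\in M_c^+$ with $A(K,U)=P(\CT\eta,K)$, and that $\eta$ can be placed on $K\setminus U$ if $P$ is replaced by $PR$. Our first two theorems extend this to all $T$-invariant subspaces and give a converse.

\begin{theorem}\label{A}
For a closed subspace $\M$ with $R(K)\subset\M\subset C(K)$, the following are equivalent.

(1) $\M$ is $T$-invariant.

(2) $\M=A(K,U)$ for some subset $U\subset K$.

(3) The functions $\phi\in\M$ with $P(\phi,K)=\M$ form a dense $G_\delta$ in $\M$.

(4) The functions $\phi\in\M$ with $PR(\phi,K)=\M$ are dense in $\M$.
\end{theorem}

\begin{theorem}\label{B}
Let $U$ be any subset of $K$.

(1) There is $\eta\in M_c^+$, carried by a $\sigma$-compact subset of $\C\setminus U$, such that $\{\CT(q\eta):q\in\Pol\}$ is a dense subset of $A(K,U)$. In particular, $A(K,U)=P(\CT\eta,K)$.

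(2) There is $\eta\in M_c^+$, carried by a $\sigma$-compact subset of $K\setminus U$, such that $A(K,U)=PR(\CT\eta,K)$.
\end{theorem}

When $U$ is open, $\spt\eta$ misses $U$ and Yang's two theorems follow. Even then, part (1) says more, since the approximants $\CT(q\eta)=p+q\,\CT\eta$ involve only one free polynomial.

We can also decide which $\phi$ work. Call a closed disc $D$ an \emph{evaluation disc} for $(\phi,K)$ if, for some constant $C$,
\begin{equation}\label{eval}
\|q\|_D\le C\|g+q\phi\|_K\qquad(g\in R(K),\ q\in\Pol).
\end{equation}
For $\phi\in C_0$ and an open disc $B$, put
\[
\alpha_\phi(B)=\sup\{|c_1(T_\varphi\phi)|:\varphi\in C_c^\infty(B),\ \|T_\varphi\phi\|\le1\}.
\]

\begin{theorem}\label{Cthm}
Let $\phi\in C_0$.

(1) $PR(\phi,K)$ is $T$-invariant if and only if $(\phi,K)$ has no evaluation disc.

(2) Suppose $U\subset K$ and $\phi|_K\in A(K,U)$. Then $PR(\phi,K)=A(K,U)$ if and only if $(\phi,K)$ has no evaluation disc and there is a constant $C$ such that, for all open discs $B$,
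\begin{equation}\label{cap}
\alpha(B\setminus U)\le C\big(\alpha_\phi(B)+\alpha(B\setminus K)\big).
\end{equation}
\end{theorem}

For many algebras, a single generator already forces $T$-invariance.

\begin{corollary}\label{D}
Let $\M$ be a closed subalgebra of $C(K)$ containing $R(K)$. Suppose there is no open disc in $K$ on which all members of $\M$ are analytic; this holds, for example, if $K$ has no interior. Then $\M=P(\phi,K)$ for some $\phi$ if and only if $\M$ is $T$-invariant.
\end{corollary}

We have not been able to decide whether the hypothesis on discs can be dropped; see Remark \ref{last}.

Section 2 collects the results of Tolsa and of Aleman, Richter and Sundberg that we use. Section 3 contains the main step, the classification of $T$-invariant subspaces (Theorem \ref{structure}). It rests on a continuity property of arbitrary Cauchy transforms off sets of small capacity. In Section 4 we prove Theorem \ref{Cthm}. In Section 5 we construct $\eta$ and deduce the remaining statements.

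We close with an account of earlier work. $T$-invariant algebras were introduced by Gamelin \cite{G73}; see also \cite[Chapter V]{C91}. We know of no earlier classification of them. The closest results are those of Conway and Yang \cite{CY19} and Yang \cite{Y23} on mean and weak-star closures of rational functions. From them we take the idea of using the common zeros of the Cauchy transforms of annihilating measures. Lemma \ref{vit} belongs to the theory of Vitushkin \cite{V67}, Davie \cite{D72} and Paramonov \cite{P95}, and extends \cite[Theorem 3.3]{Y19b}. Lemma \ref{cont} is a variant of lemmas in \cite[Section 3]{To04}, proved here by a duality argument in the style of Davie and {\O}ksendal \cite{DO82}.

For smooth $\phi$, the space $PR(\phi,K)$ was studied in \cite{T93, Y94, Y95, Y19a}, and evaluation discs correspond to the analytic bounded point evaluations of \cite{Y19a}. Our way of finding them adapts the proofs in \cite{B06, ARS09} of Thomson's theorem \cite{T91}. An inequality like \eqref{cap} appears in \cite{Y19b} among the sufficient conditions. The use of vertical lines and rapidly decreasing weights in Section 5 also comes from that paper.

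\section{\textbf{Preliminaries}}

We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$. Let $B(a,r)$ be the open disc with center $a$ and radius $r$, and let $\omega(f,r)=\sup_{|z-w|\le2r}|f(z)-f(w)|$.

The following facts are standard (see \cite[Chapter VIII]{G69}). If $f$ is continuous, then $T_\varphi f=\varphi f+\pi^{-1}\CT(f\dbar\varphi\,\mathcal L^2)$ lies in $C_0$, and
\[
\dbar T_\varphi f=\varphi\,\dbar f,\qquad \|T_\varphi f\|\le C_\varphi\|f\|_{\spt\varphi}.
\]
If $\varphi\in C_c^\infty(B(a,r))$, then
\begin{equation}\label{Tbound}
\|T_\varphi f\|\lesssim\omega(f,r)\,r\|\nabla\varphi\|.
\end{equation}
A member of $C_0$ is determined by its $\dbar$-derivative. Hence $T_\varphi T_\psi=T_{\varphi\psi}$, and $T_\varphi\CT\eta=\CT(\varphi\eta)$ for $\eta\in M_c^+$. Also, $T_\varphi f=f$ if $f\in C_0$ and $\varphi=1$ near $\sing f$. If $\varphi=1$ near $0$ and $f\in C_0$, then $T_{\varphi(\cdot/R)}f\to f$ uniformly as $R\to\infty$. So in every $T$-invariant subspace of $C_0$ the functions with compact singular set are dense. Such a function has an expansion $\sum_{m\ge1}c_m(f,a)(z-a)^{-m}$ near infinity, with
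\[
c_m(f,a)=\pi^{-1}\langle\dbar f,(z-a)^{m-1}\rangle .
\]

A \emph{partition at scale $r$} consists of the discs $B_j=B(z_j,r)$, where $z_j$ runs over the lattice $r(\mathbb Z+i\mathbb Z)$, and of functions $\psi_j\in C_c^\infty(B_j)$ with $0\le\psi_j\le1$, $\sum\psi_j=1$ and $\|\nabla\psi_j\|\lesssim1/r$.

For $f\in C_0$ and a finite measure $\nu$, put $H_\nu f=\CT(f\nu)-f\,\CT\nu$. Fubini's theorem gives
\begin{equation}\label{fub}
\int T_\varphi f\,d\nu=\frac1\pi\int H_\nu f\;\dbar\varphi\,d\mathcal L^2.
\end{equation}

Let $\CT_*\nu(z)=\sup_{\epsilon>0}\big|\int_{|w-z|>\epsilon}(w-z)^{-1}d\nu(w)\big|$. For the first two parts of the next theorem see \cite{To03, To04}, and for the third see \cite[Proposition 4.16]{To14} together with \cite{To03}.

\begin{theorem}[Tolsa]\label{tolsa}
(1) For every bounded set $E$ there is $\eta\in M_c^+$ with $\spt\eta\subset E$, $\|\CT\eta\|\le1$ and $\alpha(E)\lesssim\|\eta\|$.

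(2) For Borel sets $E_1,E_2,\dots$ we have $\alpha(\bigcup E_j)\lesssim\sum\alpha(E_j)$ and $\gamma(\bigcup E_j)\lesssim\sum\gamma(E_j)$.

(3) For every finite measure $\nu$ and $t>0$, $\gamma(\{\CT_*\nu>t\})\lesssim\|\nu\|/t$.
\end{theorem}

We will use (2) without further mention. In place of $\CT_*\nu$ it is convenient to work with the Hardy--Littlewood maximal function of $\CT\nu$,
\[
N\nu(z)=\sup_{r>0}\frac1{\pi r^2}\int_{B(z,r)}|\CT\nu|\,d\mathcal L^2.
\]

\begin{lemma}\label{weak}
The set $\{N\nu>t\}$ is open, and $\gamma(\{N\nu>t\})\lesssim\|\nu\|/t$.
\end{lemma}

\begin{proof}
The averages are continuous in $z$, so the set is open. Let $m(z)=\sup_s|\nu|(B(z,s))/s$. Fix $z$ and $r$, and let $\nu'$ be the restriction of $\nu$ to $\overline{B(z,2r)}$. The mean of $|\CT\nu'|$ over $B(z,r)$ is at most $2\|\nu'\|/r\lesssim m(z)$. On $B(z,r)$, the function $\CT(\nu-\nu')$ differs from its value at $z$ by at most
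\[
\int_{|w-z|>2r}\frac{2r}{|w-z|^2}\,d|\nu|(w)\lesssim m(z).
\]
Thus $N\nu\lesssim\CT_*\nu+m$. By Vitali's lemma, $\{m>t\}$ is covered by discs whose radii sum to at most $5\|\nu\|/t$. Now apply Theorem \ref{tolsa}.
\end{proof}

Fix a smooth, radially decreasing probability density $\rho$ supported in the unit disc. For a function or measure $u$, let $u^\epsilon=u*\rho_\epsilon$, where $\rho_\epsilon=\epsilon^{-2}\rho(\cdot/\epsilon)$. Then
\begin{equation}\label{moll}
|(\CT\nu)^\epsilon|\le|\CT\nu|^\epsilon\le N\nu,\qquad
(\CT\nu)^\epsilon(z)=\int k_\epsilon(w-z)\,d\nu(w),
\end{equation}
where the kernel $k_\epsilon$ is smooth, bounded, odd, and equal to $1/z$ for $|z|\ge\epsilon$.

The last tool is \cite[Lemma B]{ARS09}, in the form given in \cite[Section 2]{Y19a}.

\begin{lemma}\label{ars}
There is an absolute constant $\epsilon_0>0$ such that, if $V$ is open and $\gamma(V)<\epsilon_0\delta$, then
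\[
|q(\lambda)|\lesssim\delta^{-2}\int_{B(a,\delta)\setminus V}|q|\,d\mathcal L^2\qquad(q\in\Pol,\ |\lambda-a|\le\delta/2).
\]
\end{lemma}

\section{\textbf{Continuous Cauchy transforms and $T$-invariant subspaces}}

For $E\subset\C$, let $\A(E)$ be the closure in $C_0$ of the functions whose singular set is a compact subset of $E$. It is a $T$-invariant algebra. For $\phi\in C_0$, let $L(\phi)$ be the closure of $\{T_\varphi\phi:\varphi\in C_c^\infty(\C)\}$. It is the smallest $T$-invariant subspace of $C_0$ containing $\phi$. The aim of this section is the following theorem.

\begin{theorem}\label{structure}
Every $T$-invariant subspace of $C_0$ equals $\A(Z)$ for some Borel set $Z$.
\end{theorem}

For a $T$-invariant subspace $Y\subset C_0$ and a bounded open set $W$, put
\[
\alpha_Y(W)=\sup\{|c_1(g)|:g\in Y,\ \|g\|\le1,\ \sing g\subset W\}.
\]
If $g_n\to g$ in $C_0$ and $\chi\in C_c^\infty(W)$ equals $1$ near $\sing g$, then $T_\chi g_n\to g$ and $c_1(T_\chi g_n)\to c_1(g)$. Therefore, for open discs $B$,
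\begin{equation}\label{same}
\alpha_{\A(E)}(B)=\alpha(E\cap B),\qquad\alpha_{L(\phi)}(B)=\alpha_\phi(B).
\end{equation}

\begin{lemma}\label{vit}
Let $Y\subset C_0$ be $T$-invariant, and let $f\in C_0$ have compact singular set. Suppose there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{hyp}
|c_1(T_\varphi f)|\le\omega(r)\,r\|\nabla\varphi\|\,\alpha_Y(B)
\end{equation}
for every open disc $B$ of radius $r$ and every $\varphi\in C_c^\infty(B)$. Then $f\in Y$. In particular, $f\in Y$ if $\alpha(B\cap\sing f)\le C\alpha_Y(B)$ for all open discs $B$.
\end{lemma}

\begin{proof}
The last assertion follows from the first by \eqref{Tbound}. We may assume $\omega(r)\ge\omega(f,r)$. Let $B=B(b,\delta)$ and $\varphi\in C_c^\infty(B)$, with $\|\nabla\varphi\|\lesssim1/\delta$. We claim that there is $g\in Y$ with
\begin{equation}\label{match}
\sing g\subset3B,\qquad\|g\|\lesssim\omega(\delta),\qquad T_\varphi f-g=O(z^{-3})\ \text{ at }\infty.
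\end{equation}
Granting this, the maximum principle gives $|T_\varphi f-g|\lesssim\omega(\delta)\min(1,\delta^3/|z-b|^3)$. Summing over a partition at scale $\delta$, we get $\operatorname{dist}(f,Y)\lesssim\omega(\delta)$, and the lemma follows.

Let $a=\alpha_Y(3B)\le3\delta$. If $a=0$, then \eqref{hyp} for $\varphi$ and $z\varphi$ shows that $g=0$ works. Otherwise take a partition at scale $r=\kappa a$, where the absolute constant $\kappa\le1/3$ is chosen below. Until then, implied constants do not depend on $\kappa$. Put
\[
\alpha_j=\alpha_Y(B_j\cap3B)\le r,\qquad s=\sum\alpha_j.
\]
Splitting a competitor for $\alpha_Y(3B)$ by the operators $T_{\psi_j}$ shows that $a\lesssim s$. Choose $g_j\in Y$ with $\|g_j\|\le2$, $\sing g_j\subset B_j\cap3B$ and $c_1(g_j)=\alpha_j$, taking $g_j=0$ if $\alpha_j=0$.

Let $\psi$ be $(z-z_j)^{m-1}$ times a standard cutoff that equals $1$ on $B_j$ and is supported in $2B_j$. By \eqref{Tbound},
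\[
|c_m(g_j,z_j)|=|c_1(T_\psi g_j)|\le\|T_\psi g_j\|\alpha_j\lesssim(3r)^{m-1}\alpha_j.
\]
Thus $|g_j(z)|\lesssim\alpha_j/|z-z_j|$ for $|z-z_j|\ge4r$. Separating the indices with $|z-z_j|\le R$ from the rest, we get $\sum|g_j(z)|\lesssim1+R/r+s/R$ for any $R>0$. With $R=\sqrt{sr}$ this reads $\sum|g_j|\lesssim1+\sqrt{s/r}$. Since $s=c_1(\sum g_j)\le a\|\sum g_j\|$, it follows that $s\lesssim a/\kappa$, and so
\begin{equation}\label{sumg}
\sum|g_j|\lesssim1/\kappa.
\end{equation}

Next set
\[
\theta_j=\frac1s\sum_{k\ne j}\alpha_k\frac{|z_j-z_k|}{z_j-z_k},\qquad h=\sum\theta_jg_j.
\]
Then $|\theta_j|\le1$, and antisymmetry gives $c_1(h)=0$ and
\[
c_2(h,0)=\frac1{2s}\sum_{j,k}\alpha_j\alpha_k|z_j-z_k|+O(rs).
\]
Let $\ell\ge1$. For fixed $j$, the sum of the $\alpha_k$ with $|z_k-z_j|\le\ell r$ is at most $9\ell^2\kappa a$. This is at most $s/2$ if $\ell^2\kappa$ is small enough, and then the main term above is at least $\ell rs/4$. Fix $\ell$ large and then $\kappa$ small, so that $|c_2(h,0)|\ge rs$.

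Finally, $T_\varphi f=\sum f_j$ with $f_j=T_{\psi_j\varphi}f$. If $f_j\ne0$, then $B_j\subset3B$. Hence \eqref{hyp}, applied to $\psi_j\varphi$ and $(z-z_j)\psi_j\varphi$, gives
\[
c_1(f_j)=t_j\alpha_j\ \text{ with }|t_j|\lesssim\omega(\delta),\qquad|c_2(f_j,z_j)|\lesssim\omega(\delta)r\alpha_j.
\]
So $T_\varphi f-\sum t_jg_j$ has $c_1=0$ and $|c_2|\lesssim\omega(\delta)rs$. By \eqref{sumg}, the function $g=\sum t_jg_j+th$ satisfies \eqref{match} for a suitable $t$ with $|t|\lesssim\omega(\delta)$.
\end{proof}

\begin{corollary}\label{three}
(1) Let $V_n$ be Borel sets with $\alpha(V_n)\to0$. Then $\A(E)$ is the closed span of the functions $\CT\eta$, where $\eta\in M_c^+$ and $\spt\eta\subset E\setminus V_n$ for some $n$.

(2) If $E_1$ is Borel, then $\A(E_1)+\A(E_2)$ is dense in $\A(E_1\cup E_2)$.

(3) If $\eta,\xi\in M_c^+$ and $\eta\le\xi$, then $\CT\eta\in L(\CT\xi)$.
\end{corollary}

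\begin{proof}
(1) The closed span $Y$ lies in $\A(E)$. It is $T$-invariant because every test function is a linear combination of nonnegative ones. For compact $F\subset E$, Theorem \ref{tolsa} gives
\[
\alpha(F\cap B)\lesssim\alpha((F\cap B)\setminus V_n)+\alpha(V_n)\lesssim\alpha_Y(B)+\alpha(V_n).
\]
Let $n\to\infty$ and apply Lemma \ref{vit}.

(2) Let $Y$ be the closure of the sum. For compact $F\subset E_1\cup E_2$ we have
$\alpha(F\cap B)\lesssim\alpha(F\cap B\cap E_1)+\alpha((F\cap B)\setminus E_1)\le2\alpha_Y(B)$.
Apply Lemma \ref{vit} again.

(3) Let $Y=L(\CT\xi)$, let $B$ have radius $r$, and let $\varphi\in C_c^\infty(B)$. For small $\epsilon$, the function $\psi=|\varphi|^\epsilon$ lies in $C_c^\infty(B)$ and $\|\nabla\psi\|\le\|\nabla\varphi\|$. Hence
\[
\int\psi\,d\xi=|c_1(T_\psi\CT\xi)|\lesssim\omega(\CT\xi,r)\,r\|\nabla\varphi\|\,\alpha_Y(B).
\]
Since $|c_1(T_\varphi\CT\eta)|\le\int|\varphi|\,d\xi$, letting $\epsilon\to0$ gives \eqref{hyp}.
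\end{proof}

The next two lemmas show that every Cauchy transform is continuous off a set of small capacity.

\begin{lemma}\label{cont}
Let $\mu\ne0$ be a compactly supported finite positive measure that vanishes on all compact sets $F$ with $\alpha(F)=0$. Then there is a Borel function $w$ with $0\le w\le1$ and $0\ne w\mu\in M_c^+$.
\end{lemma}

\begin{proof}
Let $t>0$. Call a compact set $G$ \emph{$t$-good} if there is $\delta>0$ such that $\mu(F)\le t\alpha(F)$ for all compact $F\subset G$ of diameter at most $\delta$.

We first show that every Borel set $E$ with $\mu(E)>0$ contains a $t$-good set of positive measure. Suppose not. For each $n$, take a maximal disjoint family of compact sets $F_{nj}\subset E$ with diameter at most $1/n$ and $\mu(F_{nj})>t\alpha(F_{nj})$. The family is countable. It covers $\mu$-almost all of $E$, since any compact subset of the remainder is $t$-good. So there is a compact set $F\subset\bigcap_n\bigcup_jF_{nj}$ with $\mu(F)>0$. If $f\in C_0$ and $\sing f\subset F$, a partition at scale $1/n$ gives
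\begin{align*}
|c_1(f)|&\lesssim\omega(f,1/n)\sum_i\alpha(F\cap B_i)\\
&\lesssim\omega(f,1/n)\sum_j\alpha(F_{nj})\le\omega(f,1/n)\|\mu\|/t\longrightarrow0.
\end{align*}
Hence $\alpha(F)=0$, a contradiction.

A finite disjoint union of $t$-good sets is $t$-good. By exhaustion, there are $t$-good sets with measure arbitrarily close to $\|\mu\|$. Let $t_k=c\,8^{-k}$ for $k\ge1$, with $c>0$ chosen below. After restricting $\mu$ to an intersection of $t_k$-good sets having positive measure, we may assume that there are $\delta_k\downarrow0$ with
\[
\mu(E)\le t_k\alpha(E)\qquad\text{for all Borel $E$ with }\operatorname{diam}E\le2\delta_k.
\]

Let $R_k\nu=(\CT\nu)^{\delta_k}-(\CT\nu)^{\delta_{k+1}}$. The kernel of $R_k$ is continuous and odd, and it vanishes for $|z|\ge\delta_k$. So on a square $Q$ of side $\delta_k$ we have $|R_k\nu|\le2N(\nu|_{3Q})$. Applying Lemma \ref{weak} and summing over a grid of such squares, we obtain
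\begin{equation}\label{smallweak}
\mu(\{|R_k\nu|>s\})\le C_1t_k\|\nu\|/s\qquad(s>0),
\end{equation}
with $C_1$ absolute. Take $c=1/(2C_1)$.

Let $\mathcal W$ be the weak-star compact convex set of all $w\in L^\infty(\mu)$ with $0\le w\le1$ and $\int w\,d\mu\ge\|\mu\|/2$. We claim that for each $n$, some $w\in\mathcal W$ satisfies $\|R_k(w\mu)\|<2^{1-k}$ for all $k\le n$. If not, the Hahn--Banach theorem in $C_0^n$ provides measures $\nu_1,\dots,\nu_n$ with $\sum\|\nu_k\|=1$ such that $h=\sum2^kR_k\nu_k$ satisfies $|\int wh\,d\mu|\ge2$ for all $w\in\mathcal W$. But by \eqref{smallweak},
\[
\mu(\{|h|>1/\|\mu\|\})\le\sum_k\mu(\{|R_k\nu_k|>4^{-k}/\|\mu\|\})\le\|\mu\|/2.
\]
So the indicator $w$ of $\{|h|\le1/\|\mu\|\}$ lies in $\mathcal W$, and $|\int wh\,d\mu|\le1$. This contradiction proves the claim.

By compactness, one $w\in\mathcal W$ satisfies $\|R_k(w\mu)\|\le2^{1-k}$ for all $k$. Then $(\CT(w\mu))^{\delta_k}$ converges uniformly, so $w\mu\in M_c^+$.
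\end{proof}

\begin{lemma}\label{qc}
Let $\nu$ be a finite measure and $u=\CT\nu$. There is a Borel set $S$ with $\alpha(S)=0$, and there are open sets $V$ with $\alpha(V)$ arbitrarily small, with the following property. For each $z_0\notin S\cup V$, the quantity $u^\epsilon(z)$ has a finite limit as $\epsilon\to0$ and $z\to z_0$ with $z\notin V$.
\end{lemma}

\begin{proof}
Call a measure \emph{tame} if its Cauchy transform agrees almost everywhere with a function that is continuous off a compact set of zero $\alpha$-capacity. Tame measures form a linear space.

The functions $g$ for which $g|\nu|$ is tame are dense in $L^1(|\nu|)$. Otherwise a nonzero $b\in L^\infty(|\nu|)$ annihilates them, and we may assume $\operatorname{Re}b>0$ on a compact set $G$ with $|\nu|(G)>0$. Either $G$ contains a compact set of zero $\alpha$-capacity and positive $|\nu|$-measure, or Lemma \ref{cont} applies to the restriction of $|\nu|$ to $G$. In both cases there is a bounded $w\ge0$, vanishing off $G$, with $w|\nu|$ tame and nonzero. Then $\operatorname{Re}\int bw\,d|\nu|>0$, a contradiction.

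We can therefore write $\nu=\sum_{k\ge0}\nu_k$ with each $\nu_k$ tame and $\|\nu_k\|\le4^{-k}$ for $k\ge1$. Let $S$ be the union of the corresponding compact sets, and let $V=\bigcup_{k\ge m}\{N\nu_k>2^{-k}\}$ for $m\ge1$. Then $\alpha(V)\lesssim2^{-m}$. By \eqref{moll}, the series $u^\epsilon(z)=\sum(\CT\nu_k)^\epsilon(z)$ converges uniformly for $z\notin V$ and $\epsilon>0$. Each term has the required limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $X\subset C_0$ be $T$-invariant, and let $\{\nu_j\}_{j\ge1}$ be weak-star dense in the unit ball of $X^\perp$. Put $u_j=\CT\nu_j$ and define the Borel set
\[
Z=\{z:\ \lim_{\epsilon\to0}u_j^\epsilon(z)=0\text{ for all }j\}.
\]

\emph{Step 1: $\A(Z)\subset X$.}
The sets $V_n=\bigcup_j\{N\nu_j>2^jn\}$ satisfy $\alpha(V_n)\lesssim1/n$. If $\eta\in M_c^+$ and $\spt\eta\subset Z\setminus V_n$, then \eqref{moll} and dominated convergence give
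\[
\int\CT\eta\,d\nu_j=\lim_{\epsilon\to0}\int(\CT\eta)^\epsilon d\nu_j=-\lim_{\epsilon\to0}\int u_j^\epsilon\,d\eta=0.
\]
So $\CT\eta\in X$, and Corollary \ref{three} (1) applies.

For the reverse inclusion, we will prove that
\begin{equation}\label{key}
|c_1(f)|\lesssim\|f\|\,\alpha(Z\cap B)
\end{equation}
whenever $f\in X$, $B$ is an open disc and $\sing f\subset B$. Applied to $T_\varphi f$, and combined with \eqref{Tbound} and \eqref{same}, this gives \eqref{hyp} with $Y=\A(Z)$. Lemma \ref{vit} then yields $X\subset\A(Z)$. Fix such $f$ and $B$, and let $\tau>0$.

\emph{Step 2: analytic approximants.}
Fix $j$, and write $\nu=\nu_j$ and $u=u_j$. By \eqref{fub} and Weyl's lemma, $H_\nu f$ agrees almost everywhere with an entire function. The mean of its modulus over $B(0,R)$ is $O(1/R)$, so it vanishes. That is, $fu=\CT(f\nu)$ almost everywhere.

Choose $\epsilon_n\to0$ with $\omega(f,\epsilon_n)\le4^{-4n}$. Writing $a=4^{-n}$ and $\epsilon=\epsilon_n$, define
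\[
W_n=\{|u^\epsilon|>a\}\cap\{|u|^\epsilon<1/a\},\qquad g_n=(fu)^\epsilon/u^\epsilon\ \text{ on }W_n.
\]
The set $W_n$ is open. Since $|(fu)^\epsilon-fu^\epsilon|\le a^4|u|^\epsilon$, we have $|g_n-f|\le a^2$ on $W_n$. Consequently, on $W_n$,
\[
|\dbar g_n|=\pi\,\frac{|(f\nu)^\epsilon-g_n\nu^\epsilon|}{|u^\epsilon|}\le\pi\,\frac{(a^4+a^2)|\nu|^\epsilon}{a}\le2\pi a|\nu|^\epsilon.
\]
The measure $\sigma_n=\pi^{-1}\dbar g_n\,\mathcal L^2|_{W_n}$ has bounded density and $\|\sigma_n\|\le2a$. In particular, $\CT\sigma_n$ is continuous. The function $h_n=g_n+\CT\sigma_n$ is analytic on $W_n$, and there
\begin{equation}\label{hn}
|h_n-f|\le4^{-2n}+N\sigma_n.
\end{equation}

Let $S_j$ be the null set of Lemma \ref{qc} for $\nu_j$. Let $V^j$ be the union of an open set from that lemma with
\[
\{N\nu>m\}\cup\bigcup_{n\ge m}\{N\sigma_n>2^{-n}\}.
\]
By Lemma \ref{weak}, taking $m=m_j$ large, we can arrange that $\alpha(V^j)<2^{-j}\tau$. Put $S=\bigcup S_j$ and $V=\bigcup V^j$. Then $\alpha(S)=0$, $V$ is open, and $\alpha(V)\lesssim\tau$.

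Call a closed disc $D$ \emph{regular} if $f$ is a uniform limit on $D\setminus V$ of functions analytic near $D\setminus V$. Let $G$ be the union of the interiors of the regular discs. We claim that
\begin{equation}\label{G}
\C\setminus G\subset Z\cup S.
\end{equation}
Clearly $V\subset G$, so consider $z_0\notin Z\cup S\cup V$. For some $j$, the limit in Lemma \ref{qc} for $u_j$ at $z_0$ is nonzero. Hence there are $b>0$ and a closed disc $D$ centered at $z_0$ such that $|u_j^\epsilon|>b$ on $D\setminus V$ for all small $\epsilon$. Also $|u_j|^\epsilon\le m_j$ off $V$. For this $j$, therefore, $D\setminus V\subset W_n$ for all large $n$. By \eqref{hn}, $h_n\to f$ uniformly on $D\setminus V$. So $D$ is regular, and \eqref{G} follows.

\emph{Step 3: patching.}
Let $d>0$ be less than the distance from $\sing f$ to $\C\setminus B$. Take a smooth partition of unity $\{\varphi_i\}_{i\ge1}$ on $G$, locally finite in $G$, such that each $\spt\varphi_i$ has diameter less than $d$ and lies in the interior of a regular disc $D_i$. Let $I$ be the set of indices for which $\spt\varphi_i$ meets $\sing f$.

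If $h$ is analytic near $D_i\setminus V$ and close to $f$ there, we may multiply $h-f$ by a cutoff equal to $1$ near that set. In this way we obtain $e_i\in C_0$, of arbitrarily small norm, such that $f+e_i$ is analytic near $D_i\setminus V$. Choose $e_i$ with $\|T_{\varphi_i}e_i\|\le2^{-i}\tau$, and put
\[
\tilde f=f+\sum_{i\in I}T_{\varphi_i}e_i.
\]
Then $\|\tilde f-f\|\le\tau$. The set $\sing\tilde f$ lies within distance $d$ of $\sing f$, so it is a compact subset of $B$. On $G$,
\[
\dbar\tilde f=\sum_{i\in I}\varphi_i\,\dbar(f+e_i),
\]
which is a locally finite sum of distributions with compact supports in $V$. By \eqref{G}, $\sing\tilde f\subset(Z\cap B)\cup S\cup V$. Therefore
\[
|c_1(f)|\le|c_1(\tilde f)|+\tau\alpha(B)\lesssim(\|f\|+\tau)\big(\alpha(Z\cap B)+\tau\big)+\tau\alpha(B).
\]
Letting $\tau\to0$ proves \eqref{key}.
\end{proof}

\begin{corollary}\label{onK}
(1) If $\M=A(K,U)$, then $\widetilde\M=\A(\C\setminus U)$.

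(2) The $T$-invariant subspaces of $C(K)$ are exactly the algebras $A(K,U)$ with $U\subset K$.

(3) If $\M\subset C(K)$ is $T$-invariant and $\lambda\in\C$, then $\C+(z-\lambda)\M$ is dense in $\M$.
\end{corollary}

\begin{proof}
(1) Restriction $C_0\to C(K)$ is a quotient map, and its kernel lies in $\A(\C\setminus U)$. Hence $\A(\C\setminus U)$ has closed image and is the full preimage of that image. Multiplying by cutoffs equal to $1$ near $K$ shows that the image is $A(K,U)$.

(2) Each $A(K,U)$ is $T$-invariant by (1). Conversely, if $\M$ is $T$-invariant, then $\widetilde\M=\A(Z)$ by Theorem \ref{structure}. This space contains $\A(\C\setminus K)$, so it equals $\A(Z\cup(\C\setminus K))$ by Corollary \ref{three} (2). Thus $\M=A(K,K\setminus Z)$.

(3) Write $\M=A(K,U)$, and let $f\in C_0$ be analytic near $U$. Let $\varphi$ be a standard cutoff equal to $1$ near $\lambda$ and supported in $B(\lambda,\delta)$. Then $f_1=f-T_\varphi f$ is analytic near $U\cup\{\lambda\}$, so $(f_1-f_1(\lambda))/(z-\lambda)\in\M$. By \eqref{Tbound}, $f_1\to f$ as $\delta\to0$.
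\end{proof}

\section{\textbf{The space $PR(\phi,K)$}}

Let $\M=PR(\phi,K)$. If $D$ is an evaluation disc, then by \eqref{eval} the map $g+q\phi\mapsto q$ extends to a bounded operator $Q$ from $\M$ into the disc algebra $P(D)$. It satisfies
\begin{equation}\label{Q}
Q|_{R(K)}=0,\qquad Q\phi=1,\qquad Q(pf)=p\,Qf\quad(p\in\Pol,\ f\in\M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Cthm} (1)]
Suppose $D$ is an evaluation disc and $\lambda\in D$. The functional $f\mapsto Qf(\lambda)$ annihilates $\C+(z-\lambda)\M$ but not $\phi$. By Corollary \ref{onK} (3), $\M$ is not $T$-invariant.

Now suppose there is no evaluation disc. Let $\nu$ be a measure on $K$ annihilating $\M$, and put $H=H_\nu\phi$. Since $\CT\nu=0$ off $K$, the function $H_\nu f$ depends only on $f|_K$, and for each disc $B$,
\begin{equation}\label{L1}
\int_B|H_\nu f|\,d\mathcal L^2\le C_B\|\nu\|\,\|f\|_K.
\end{equation}
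Let $f=g+q\phi$ on $K$, with $g$ rational and without poles on $K$. For $\lambda\in K$, the difference quotients of $f$ and of $q(\lambda)\phi$ at $\lambda$ differ by
\[
\frac{g(z)-g(\lambda)}{z-\lambda}+\frac{q(z)-q(\lambda)}{z-\lambda}\,\phi(z)\in\M.
\]
For $\lambda\notin K$ we have $(f-q(\lambda)\phi)/(z-\lambda)\in\M$. Integrating against $\nu$ in both cases gives
\begin{equation}\label{qH}
H_\nu f=qH\quad\text{almost everywhere}.
\end{equation}

We claim that $H=0$ almost everywhere. If not, choose $\lambda_0$ with $\int|z-\lambda_0|^{-1}d|\nu|<\infty$ and $H(\lambda_0)\ne0$. We argue as in \cite[Lemma 3.2]{ACY19}. Let $\mu$ be $\nu$ or $\phi\nu$, and put $\mu'=(z-\lambda_0)^{-1}\mu$. Then
\[
\CT\mu(\lambda)-\CT\mu(\lambda_0)=(\lambda-\lambda_0)\,\CT\mu'(\lambda).
\]
The finite measure $\mu'$ has no atom at $\lambda_0$. So, given $b>0$, we can write $\mu'=\mu_1+\mu_2$ with $\|\mu_1\|<b^2$ and $\lambda_0\notin\spt\mu_2$. For small $\delta$, it follows that $|\CT\mu-\CT\mu(\lambda_0)|\le2b$ almost everywhere on $B(\lambda_0,\delta)\setminus\{N\mu_1>b/\delta\}$. By Lemma \ref{weak}, the removed open set has analytic capacity $\lesssim b\delta$.

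Recall that $\phi$ is continuous. Taking first $b$ and then $\delta$ small, we obtain an open set $V$ with $\gamma(V)<\epsilon_0\delta$ such that $|H|\ge|H(\lambda_0)|/2$ almost everywhere on $B(\lambda_0,\delta)\setminus V$. By Lemma \ref{ars}, \eqref{qH} and \eqref{L1}, $\overline{B(\lambda_0,\delta/2)}$ is an evaluation disc. This contradiction proves the claim.

By \eqref{qH} and \eqref{L1}, $H_\nu f=0$ almost everywhere for all $f\in\widetilde\M$. By \eqref{fub}, $\nu$ annihilates $T_\varphi f$. Since $\nu\perp\M$ was arbitrary, $T_\varphi f\in\widetilde\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm} (2)]
By Theorem \ref{structure}, $L(\phi)=\A(Z)$ for a Borel set $Z$. By Corollary \ref{three} (2), the closure $Y$ of $L(\phi)+\A(\C\setminus K)$ is $\A(Z\cup(\C\setminus K))$. Hence $Y|_K$ is the smallest $T$-invariant subspace of $C(K)$ containing $\phi$. It is an algebra, so it contains $PR(\phi,K)$, and it lies in $A(K,U)$. By part (1), $PR(\phi,K)=A(K,U)$ if and only if there is no evaluation disc and $Y=\A(\C\setminus U)$.

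If \eqref{cap} holds, then $\alpha(B\setminus U)\le2C\alpha_Y(B)$, and $Y=\A(\C\setminus U)$ by Lemma \ref{vit}. Conversely, if $Y=\A(\C\setminus U)$, then \eqref{same} gives
\[
\alpha(B\setminus U)=\alpha_Y(B)\lesssim\alpha(B\cap Z)+\alpha(B\setminus K)=\alpha_\phi(B)+\alpha(B\setminus K).\qedhere
\]
\end{proof}

\section{\textbf{Construction of $\eta$ and proofs of the main theorems}}

For $\eta\in M_c^+$ and $q\in\Pol$ we have
\begin{equation}\label{pade}
\CT(q\eta)=p+q\,\CT\eta,\qquad p(z)=\int\frac{q(w)-q(z)}{w-z}\,d\eta(w)\in\Pol.
\end{equation}
Also $\CT(q\eta)=T_{\chi q}\CT\eta$ for any $\chi\in C_c^\infty(\C)$ equal to $1$ near $\spt\eta$.

\begin{theorem}\label{cyclic}
For every bounded set $E$ there is $\eta\in M_c^+$, carried by a $\sigma$-compact subset of $E$, such that $\{\CT(q\eta):q\in\Pol\}$ is a dense subset of $\A(E)$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the union of the vertical lines with rational abscissa. Each line has zero $\alpha$-capacity by Morera's theorem, so $\alpha(\Lambda)=0$. By Corollary \ref{three} (1) and separability, there are $\eta_k\in M_c^+$ with $\spt\eta_k\subset E\setminus\Lambda$ and $\|\eta_k\|+\|\CT\eta_k\|\le1$, whose Cauchy transforms span a dense subspace of $\A(E)$.

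Consider a finite sum $\xi=\sum_{k\le n}a_k\eta_k$ with all $a_k>0$. We claim that
\begin{equation}\label{finite}
\CT\eta_k\in\overline{\{\CT(q\xi):q\in\Pol\}}\qquad(k\le n).
\end{equation}
Put $\phi=\CT\xi$ and $F=\spt\xi$, and let $\Delta$ be a closed disc whose interior contains $\overline E$. Since $F$ misses $\Lambda$, its complement is dense and connected. So every disc contains a point $\lambda\notin F$, and Runge's theorem gives $q\in\Pol$ with $q(\lambda)=1$ and $|q|<1/2$ on $F$. Take $\chi$ equal to $1$ near $F$ and supported in $\{|q|<1/2\}$. Then $\CT(q^m\xi)=T_{\chi q^m}\phi\to0$ uniformly as $m\to\infty$, while $q^m(\lambda)=1$. In view of \eqref{pade}, $(\phi,\Delta)$ has no evaluation disc.

By Theorem \ref{Cthm} (1), $P(\phi,\Delta)=PR(\phi,\Delta)$ is $T$-invariant, so it contains $L(\phi)|_\Delta$. By Corollary \ref{three} (3), $\CT\eta_k$ is therefore a uniform limit on $\Delta$ of functions $p+q\phi$. Apply $T_\chi$, where now $\chi$ is supported in $\Delta$ and equals $1$ near $\overline E$. This operator fixes $\CT\eta_k$ and sends $p+q\phi$ to $\CT(q\xi)$. This proves \eqref{finite}.

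We now choose the weights inductively, starting from $a_1=1/2$. Given $a_1,\dots,a_n$, put $\xi_n=\sum_{k\le n}a_k\eta_k$ and use \eqref{finite} to find $q_{nk}\in\Pol$ with
\[
\|\CT(q_{nk}\xi_n)-\CT\eta_k\|<2^{-n}\qquad(k\le n).
\]
Then take $0<a_{n+1}<2^{-n-1}$ so small that
\[
a_{n+1}\|\CT(q_{mk}\eta_{n+1})\|<2^{-n-1}\qquad(k\le m\le n).
\]
The measure $\eta=\sum a_k\eta_k$ belongs to $M_c^+$ and is carried by $\bigcup\spt\eta_k$. Moreover, $\CT(q\eta)\in\A(E)$ for all $q\in\Pol$, and $\|\CT(q_{nk}\eta)-\CT\eta_k\|<2^{1-n}$ for all $n\ge k$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For (1), apply Theorem \ref{cyclic} to $E=B\setminus U$, where $B$ is an open disc containing $K$. Multiplying by cutoffs supported in $B$ shows that $\A(E)|_K$ is dense in $A(K,U)$. Since $A(K,U)$ is an algebra, \eqref{pade} gives $A(K,U)=P(\CT\eta,K)$.

For (2), take $E=K\setminus U$. By Corollary \ref{three} (2) and Corollary \ref{onK} (1), $R(K)+\A(E)|_K$ is dense in $A(K,U)$. Now use \eqref{pade} again.
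\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The equivalence of (1) and (2) is Corollary \ref{onK} (2), and (3) clearly implies (4).

(2)$\Rightarrow$(3). Let $\mathcal G=\{\phi\in\M:P(\phi,K)=\M\}$. If $\{f_j\}$ is dense in $\M$, then
\[
\mathcal G=\bigcap_{j,n}\ \bigcup_{p,q\in\Pol}\{\phi\in\M:\|p+q\phi-f_j\|_K<1/n\},
\]
so $\mathcal G$ is a $G_\delta$. By Theorem \ref{B}, it has an element $\phi_0$. If $\phi\in\mathcal G$ and $\lambda\in\C$, then $P((z-\lambda)\phi,K)$ contains $\C+(z-\lambda)\M$. Hence $(z-\lambda)\phi\in\mathcal G$ by Corollary \ref{onK} (3). It follows that $\mathcal G$ contains every $p+q\phi_0$ with $q\ne0$, and these functions are dense.

(4)$\Rightarrow$(1). Choose $\phi_0$ with $PR(\phi_0,K)=\M$, and suppose $\M$ is not $T$-invariant. By Theorem \ref{Cthm} (1), $(\phi_0,K)$ has an evaluation disc $D$, with center $\lambda$, say. Let $Q$ be the associated operator. If $PR(\phi,K)=\M$, then by \eqref{Q} the function $1=Q\phi_0$ is a uniform limit on $D$ of functions $q\,Q\phi$. So $Q\phi$ has no zero in $D$. On the other hand, $Q((z-\lambda)\phi_0)=z-\lambda$. By Rouch\'e's theorem, $Q\phi$ has a zero in $D$ for all $\phi\in\M$ close to $(z-\lambda)\phi_0$. This contradicts (4).
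\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
One direction is contained in Theorem \ref{A}. For the other, suppose $\M=P(\phi,K)=PR(\phi,K)$ is not $T$-invariant, and let $D$ and $Q$ be as in \eqref{Q}. For $\lambda\in D$, \eqref{Q} shows that $\phi\notin(z-\lambda)\M$. Since $\M$ is an algebra containing $R(K)$, this forces $\lambda\in K$. Thus $D\subset K$.

By continuity, $f-(Qf)\phi$ is analytic inside $D$ for every $f\in\M$. Taking $f=\phi^2$ shows that the continuous function $\phi-\frac12Q(\phi^2)$ has an analytic square inside $D$, and so it is itself analytic there. Hence $\phi$, and with it every member of $\M$, is analytic inside $D$. This contradicts the hypothesis.
\end{proof}

\begin{remark}
Two generators are needed unless $A(K,U)=P(K)$. Indeed, if $\Pol\phi$ is dense in $A(K,U)$, then $\phi$ has no zeros, so $A(K,U)=P(K)\phi$. From $\phi^2\in P(K)\phi$ we then get $\phi\in P(K)$.
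\end{remark}

\begin{remark}\label{last}
Let $K$ be the closed unit disc. The algebra $\{f\in C(K):f|_{\partial K}\in P(\partial K)\}$ is not $T$-invariant. To see this, apply $T_\varphi$ to a function $f$ with compact support in the open disc, choosing $\varphi$ so that $c_1(T_\varphi f)\ne0$. By Corollary \ref{D}, this algebra is not of the form $P(\phi,K)$. So Yang's theorem does not extend to all uniform algebras containing $R(K)$.

The subspace $P(\bar z,K)$ is not $T$-invariant either, because its members satisfy $\dbar^2f=0$ in the open disc, while $\dbar T_\varphi\bar z=\varphi$. So density in Theorem \ref{A} (4) cannot be weakened to the existence of one $\phi$. We leave open whether it can be so weakened when $\M$ is an algebra. By Corollary \ref{D}, a counterexample would consist of functions that are all analytic on a common disc.
\end{remark}

\end{document}
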